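# A Theory of Feature Suppression in Contrastive Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contrastive learning sometimes keeps one feature that the augmentations preserve and discards everything else. We show that the InfoNCE objective itself forces this outcome, for arbitrary nonlinear encoders. If the preserved feature has enough entropy relative to the inverse temperature, then every global minimizer depends on that feature alone, whatever the embedding width and the number of negatives. For wide embeddings we find the exact threshold. With infinitely many negatives we find it up to a constant factor for widths that do not grow with the number of values of the feature. Finally, on a finite view space, empirical minimizers have exactly the rank of the suppressed solution with high probability, although rank is never penalized.

## 1 Introduction

Contrastive methods learn a representation by pulling together two views of the same input and pushing apart views of different inputs [1, 2]. One would like the representation to retain whatever the two views have in common. In practice one common feature can eliminate all the others. This is called *feature suppression* [3, 4].

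Let $(X,X^+)$ be a pair of views of one input, and let $X',X_1,X_2,\dots$ be independent views with the law of $X$. An *encoder of width $D$* is any measurable map $f$ from the view space $\mathcal X$ to the unit sphere of $\mathbb R^D$. Write $t_0=\langle f(X),f(X^+)\rangle$ and $t_j=\langle f(X),f(X_j)\rangle$. The InfoNCE objective with $M$ negatives and temperature $\tau>0$ is

$$L(f)=\mathbb E\,\ell(t_0,\dots,t_M),\qquad \ell(t)=\log\Big(1+\sum_{j=1}^M e^{(t_j-t_0)/\tau}\Big).\tag{1.1}$$

For $M=\infty$ we use the limit of $L-\log M$ identified by Wang and Isola [5]:

$$L(f)=-\frac{\mathbb E\,t_0}{\tau}+\mathbb E\log Z(X),\qquad Z(x)=\mathbb E\,e^{\langle f(x),f(X')\rangle/\tau}.\tag{1.2}$$

We single out a feature $C=c(X)$, called the *content*, and refer to all remaining information in $X$ as the *style*. An encoder is *content-only* if it is almost surely a function of $C$. Dependence on style is measured by

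$$V(f)=\mathbb E\,\big\|f(X)-\mathbb E[f(X)\mid C]\big\|^2 .$$

**Remark 1.** The names say nothing about usefulness. The content may be a watermark, and the style may contain the class label. If a label has conditional mean zero given $C$, it is uncorrelated with every bounded function of a content-only encoder.

### 1.1 A Motivating Experiment

Chen, Luo and Li [3] attached a few random bits to each image and left those bits untouched by augmentation. As the number of bits grew, downstream accuracy collapsed. Changing the loss or the batch size did not prevent this, and they posed the phenomenon as an open challenge.

The outcome is surprising. The image is still highly predictable across views, so encoding it should help to distinguish two inputs that carry the same bits. Later explanations have accordingly invoked limited width, local minima, or the implicit bias of training [6, 7]. We ask whether suppression would remain if all three were removed.

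### 1.2 Main Results

- **(P1)** When does *every* global minimizer of InfoNCE discard the style exactly? How does the answer depend on the temperature, the width and the number of negatives?
- **(P2)** Does the resulting loss of dimension survive finite sampling?

#### 1.2.1 Assumptions

Throughout, all spaces are standard Borel and $(X,X^+)$ is exchangeable.

*(A1) Shared content.*

**Assumption 1.** $c(X)=c(X^+)$ almost surely.

We write $p=\sup_c\mathbb P(C=c)$, so that $\log(1/p)$ is the min-entropy of the content. Section 4 weakens Assumption 1.

*(A2) Imperfectly shared style.* Let $\mathcal U=\{u\in L^2:\mathbb E[u(X)\mid C]=0\}$, assumed nonzero, and put

$$\rho=\sup\big\{\mathbb E[u(X)u(X^+)]:u\in\mathcal U,\ \mathbb Eu(X)^2=1\big\}.$$

**Assumption 2.** $0\le\rho<1$.

Nonnegativity is automatic when the two views are independent augmentations of one input. The number $\rho$ may be arbitrarily close to one, and the style may depend on the content.

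#### 1.2.2 Formal Statements

The first result concerns a fixed width $D$. Let $L_c$ be the infimum of $L$ over content-only encoders of that width.

**Theorem 1** (proved in Section 3). *Let Assumptions 1 and 2 hold.*

*(a) For all $D$ and $M\le\infty$, every encoder satisfies*

$$\tau\,\big(L(f)-L_c\big)\ \ge\ \alpha\,\big(1-\rho-p\,e^{2/\tau}\big)\,V(f),\qquad \alpha=\frac{M}{M+e^{2/\tau}},$$

*with $\alpha=1$ when $M=\infty$. In particular, if $p\,e^{2/\tau}<1-\rho$, every global minimizer is content-only.*

*(b) For all $D$ and $M=\infty$, every global minimizer is content-only if $p\,e^{1/\tau}\le(1-\rho)/6$.*

*(c) Let $M=\infty$ and $X=(C,S)$, where $C$ is uniform on $1/p$ values and independent of $(S,S^+)$. Suppose that $\tau\le1/2$, $\rho\ge7/8$ and $D\ge1+\tau^{-2}+\tau^{-1}(1-\rho)^{-1}$. If $p\,e^{1/\tau}>16(1-\rho)$, no global minimizer is content-only.*

Parts (b) and (c) place the transition at min-entropy

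$$\frac1\tau+\log\frac1{1-\rho}+O(1).$$

The width required in (c) does not depend on $p$. If the content has no atoms, part (a) gives suppression at every temperature.

For wide embeddings the threshold can be computed exactly.

**Theorem 2** (proved in Section 4). *Let Assumptions 1 and 2 hold, let $C$ be uniform on $K\ge2$ values, and let $M\le\infty$. Put*

$$\gamma=e^{-K/((K-1)\tau)},\qquad \rho_*=\frac{K\gamma}{K\gamma+\theta(1-\gamma)},$$

*where $\theta=\theta(K,M,\tau)\in[1/2,1]$ is given by (4.3). It equals $1/2$ for $M=1$ and $1$ for $M=\infty$.*

*(a) If $\rho<\rho_*$ and $D\ge K-1$, the global minimizers are exactly the content-only encoders that send the $K$ contents to the vertices of a centered regular simplex. Moreover, $L(f)-\min L\ge c_0(\rho_*-\rho)V(f)$ for some $c_0=c_0(K,M,\tau)>0$.*

*(b) If $\rho>\rho_*$ and $D\ge K$, no global minimizer is content-only.*

For example, take $\rho=0.9$ and $b$ shared random bits, so that $K=2^b$. Theorem 2 gives the following for $D\ge K$ and *every* $M$.

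| Temperature $\tau$ | Style is retained if | Style is discarded if |
|---|---|---|
| 0.5 | $b\le4$ | $b\ge6$ |
| 0.2 | $b\le9$ | $b\ge11$ |
| 0.1 | $b\le16$ | $b\ge18$ |

Now let $L_n$ be the average of $\ell$ over $n$ independent copies of $(X,X^+,X_1,\dots,X_M)$. The *rank* of an encoder is the dimension of the span of its values.

**Theorem 3** (proved in Section 5). *In the setting of Theorem 2(a), let $M<\infty$ and let $\mathcal X$ be finite, with every view having positive probability. There are constants $c_1,c_2>0$ such that, with probability at least $1-c_1e^{-c_2n}$, every minimizer of $L_n$ has rank exactly $K-1$. The Gram matrices of these minimizers converge in probability, uniformly, to the Gram matrix of the simplex encoder.*

Two comments are in order.

- The number of negatives affects the threshold in Theorem 2 only through a factor between $1/2$ and $1$. This agrees with the observation in [3] that larger batches do not help.
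- Convergence of Gram matrices gives only a lower bound on their rank. The upper bound in Theorem 3 needs sharpness.

### 1.3 Technical Insights

Our approach comes from Chen, Li, Liu and Ruan [8], who study kernel ridge regression with a learned linear map. They show that averaging over independent noise directions cannot increase their objective. They also show that, in the Gram parameterization, the first variation in a noise direction factorizes and is strictly positive. This linear growth, or *sharpness*, passes to the empirical objective and forces exact low rank.

Here the style is not pure noise, because it helps to predict the other view. The same mechanism applies, but the first variation now contains a gain as well as a cost.

**Main Properties.**

- *(Averaging)* Freeze the style at a random value, chosen independently for each content. The resulting encoder aligns positive pairs perfectly. It loses only on negatives that have the same content as the anchor.
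- *(Sharpness)* At a content-only encoder, the first variation in a style direction $u$ is $\nu\,\mathbb Eu^2-a\,\mathbb E[u(X)u(X^+)]$. The coefficients do not depend on the style, and $\nu$ is the Lagrange multiplier of the unit-norm constraint.
- *(Continuity)* The first variation is continuous in the Gram matrix and in the sampling law.

**Main Argument.** A new feature must take its share of the unit norm from the content, at price $\nu$. It is worth adding only if its correlation across views exceeds $\nu/a$. When the content has high entropy, this ratio is close to one. Averaging makes the comparison global at any fixed width, and continuity carries it over to finite samples.

### 1.4 Related Works

- *(Explanations of suppression.)* Robinson et al. [4] give settings in which some InfoNCE minimizers suppress a feature and others do not. They also show that suppression can be induced by holding a feature constant within a batch. Li et al. [6] treat shortcut solutions as local minima. The closest analysis is that of Xue et al. [7], who use a linear encoder and the spectral contrastive loss. They trace suppression to simplicity bias, limited dimension and imperfect augmentation. Our results concern InfoNCE itself, all measurable encoders and all global minimizers, and they give matching thresholds.
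- *(Content isolation.)* Von Kügelgen et al. [9] prove that an alignment and entropy objective isolates continuous content when the width equals the dimension of the content. Theorem 1 needs no such matching and allows discrete content.
- *(Geometry of minimizers.)* Simplex optima and the Gram-matrix viewpoint are established tools for contrastive losses [10, 11]. Lee et al. [12] obtain thresholds for class collapse in a mixture of supervised and self-supervised losses on a finite set of instances. We allow a general law for the style.

### 1.5 Technical Contributions

First, we give an averaging argument that works at a fixed width, where the problem is nonconvex. Second, we factorize the first variation of InfoNCE and obtain a criterion for suppression that is exact outside a boundary case. The passage from sharpness to exact rank follows [8] and rests on standard ideas about complementarity and identifiability [13, 14].

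### 1.6 Notation

The Gram kernel of $f$ is $G_f(x,x')=\langle f(x),f(x')\rangle$, and $f_k$ is its $k$-th coordinate. We write $C^+$, $C'$ and $C_j$ for the contents of $X^+$, $X'$ and $X_j$. For an atom $c$ of the content, $p_c$ is its probability and $V_c=\mathbb E[\|f-\mathbb E[f\mid C]\|^2\mid C=c]$.

## 2 Preliminaries

### 2.1 Variance Bounds

**Lemma 1.** *Under Assumption 1, every encoder satisfies*

$$\mathbb E[1-G_f(X,X^+)]\ge(1-\rho)V(f),$$

$$\mathbb E\big[\mathbf 1\{C'=C\}(1-G_f(X,X'))\big]=\sum_cp_c^2V_c\le p\,V(f).$$

*Proof.* Put $\bar f=\mathbb E[f\mid C]$ and $u=f-\bar f$. Then $1=\mathbb E\|\bar f\|^2+V(f)$. Since $C=C^+$,

$$\mathbb EG_f(X,X^+)=\mathbb E\|\bar f\|^2+\mathbb E\langle u(X),u(X^+)\rangle .$$

Applying the definition of $\rho$ to each coordinate of $u$ gives the first claim.

Only atoms contribute to the event $C'=C$. Given $C=C'=c$, the two views are independent, so the conditional mean of $1-G_f$ is $1-\|\bar f(c)\|^2=V_c$. ∎

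### 2.2 Reparameterization and First Variation

The objective depends on $f$ only through $G_f$, so we write $L(f)=\mathcal L(G_f)$. Since log-sum-exp is convex, $\mathcal L$ is convex on bounded kernels.

Fix an encoder $g$ with Gram kernel $G$. For finite $M$, let $q_0,\dots,q_M$ be the softmax weights of $(t_0,\dots,t_M)/\tau$ under $g$, and define

$$a(X,X^+)=\mathbb E[1-q_0\mid X,X^+],\qquad b(X,X_1)=M\,\mathbb E[q_1\mid X,X_1].$$

For $M=\infty$, put $a=1$ and $b(x,x')=e^{G(x,x')/\tau}/Z(x)$. In both cases, differentiating under the expectation gives

$$\tau\,\mathrm D\mathcal L(G)[W]=\mathbb E[b\,W(X,X')]-\mathbb E[a\,W(X,X^+)].\tag{2.1}$$

For a scalar function $h$, define

$$W_h(x,x')=h(x)h(x')-\tfrac12G(x,x')\big(h(x)^2+h(x')^2\big),\qquad \Lambda_g(h)=\tau\,\mathrm D\mathcal L(G)[W_h].$$

Then $\Lambda_g$ is a bounded quadratic form on $L^2$.

**Lemma 2.** *Let $g$ be an encoder.*

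*(a) Every encoder $f$, of any width, satisfies $\tau(L(f)-L(g))\ge\sum_k\Lambda_g(f_k)$.*

*(b) For bounded $h$, the encoder $g_s=(g,\sqrt s\,h)/\sqrt{1+sh^2}$ satisfies $\tau(L(g_s)-L(g))=s\Lambda_g(h)+O(s^2)$ as $s\downarrow0$.*

*Proof.* Since $\|f\|=1$, we have $\sum_kW_{f_k}=G_f-G$. Part (a) is therefore the tangent inequality for the convex function $\mathcal L$. For (b), note that $G_{g_s}=G+sW_h+O(s^2)$ uniformly. ∎

## 3 Population Minimizers

This section proves Theorem 1. The width $D$ is fixed throughout.

### 3.1 Freezing the Style

Given $f$, put $\tilde t_0=1$. For $j\ge1$, put $\tilde t_j=1$ if $C_j=C$, and $\tilde t_j=t_j$ otherwise. For finite $M$, define $\tilde L(f)=\mathbb E\,\ell(\tilde t)$. For $M=\infty$, define

$$\tilde L(f)=-\frac1\tau+\mathbb E\log\tilde Z(X),\qquad \tilde Z(X)=\mathbb E[e^{\tilde t_1/\tau}\mid X]\ \ge\ Z(X).$$

**Lemma 3.** *Under Assumption 1, $L_c\le\tilde L(f)$ for every encoder $f$.*

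*Proof.* Suppose first that $M<\infty$. Represent $X$ in law as $T(C,U)$, with $U$ uniform on $[0,1]$ and independent of $C$. Take a finite partition of the content space and draw an independent uniform variable $U_P$ for each cell $P$. Define a random content-only encoder by

$$g(c)=f(T(c,U_P))\qquad\text{for }c\in P.$$

Refine the partition along a sequence that separates points. The probability that two distinct values among $C,C_1,\dots,C_M$ lie in one cell tends to zero. Since $\ell$ is bounded, $\mathbb EL(g)$ converges to the loss in a *frozen model*, in which equal contents use the same view and distinct contents use independent views.

The frozen model differs from $\tilde L$ only when $r\ge2$ negatives share a content other than $C$. Condition on the anchor, on all contents and on the other negatives. The group then contributes $rY_1$ to the sum in (1.1), in place of $Y_1+\dots+Y_r$, where the $Y_i$ are i.i.d. For every concave $\varphi$,

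$$\mathbb E\varphi(rY_1)=\mathbb E\,\frac1r\sum_{i=1}^r\varphi(rY_i)\le\mathbb E\varphi\Big(\sum_{i=1}^rY_i\Big).$$

Apply this to the logarithm, one group at a time. The frozen loss is at most $\tilde L(f)$, which proves the claim.

For $M=\infty$, pass to the limit. The variables $e^{t_j/\tau}$ lie in $[e^{-1/\tau},e^{1/\tau}]$, and for $j\ge1$ they are i.i.d. given $X$. Hence $L-\log M$ and $\tilde L-\log M$ are within $O_\tau(M^{-1/2})$ of their limits, uniformly over encoders. ∎

**Lemma 4.** *Let Assumption 1 hold. For finite $M$,*

$$\tau\big(L(f)-\tilde L(f)\big)\ge\alpha\,(1-\rho-pe^{2/\tau})\,V(f).$$

*For $M=\infty$, if $Z(X)\ge z>0$ almost surely, then*

$$\tau\big(L(f)-\tilde L(f)\big)\ge(1-\rho-pe^{1/\tau}/z)\,V(f).$$

*Proof.* Let $M<\infty$ and put

$$R=1+\sum_{j=1}^Me^{(\tilde t_j-1)/\tau}\ \ge\ 1+Me^{-2/\tau}.$$

At the point $\tilde t$, the positive and every negative with $C_j=C$ have softmax weight $1/R$. By convexity of $\ell$,

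$$\tau\big(\ell(t)-\ell(\tilde t)\big)\ge\Big(1-\frac1R\Big)(1-t_0)-\frac1R\sum_{j:\,C_j=C}(1-t_j).$$

We have $1-1/R\ge\alpha$ and $M/R\le\alpha e^{2/\tau}$. Take expectations and apply Lemma 1.

For $M=\infty$, Jensen's inequality under the weights $e^{\tilde t_1/\tau}/\tilde Z$ gives

$$\tau\big(\log Z(X)-\log\tilde Z(X)\big)\ge-\frac{e^{1/\tau}}{\tilde Z(X)}\,\mathbb E\big[\mathbf 1\{C_1=C\}(1-t_1)\mid X\big].$$

Use $\tilde Z\ge z$ and Lemma 1 again. ∎

### 3.2 Proof of Suppression

Part (a) of Theorem 1 follows from Lemmas 3 and 4. When $M=\infty$, take $z=e^{-1/\tau}$.

Part (b) needs a better lower bound on $Z$, which optimality provides.

**Lemma 5.** *Let Assumption 1 hold, let $M=\infty$, and let $f$ be a global minimizer of width $D$. Then $Z(X)\ge e^{-1}-pe^{1/\tau}$ almost surely.*

*Proof.* Let $z=\operatorname{ess\,inf}Z(X)$. By compactness there is a unit vector $v$ with $\mathbb Ee^{\langle v,f(X')\rangle/\tau}=z$.

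Fix $p'>p$ and partition the content space into finitely many cells $P_i$ of probabilities $\pi_i\le p'$. Let $f^{(i)}$ equal $v$ when the content is in $P_i$, and equal $f$ otherwise. We compare its loss with that of $f$.

- The mean $\mathbb Et_0$ does not decrease, because the content is shared.
- For an anchor with content in $P_i$, the new value of $Z$ is at most $z+p'e^{1/\tau}$.
- For any other anchor $x$, the value of $\log Z(x)$ increases by at most $\pi_ie^{\langle f(x),v\rangle/\tau}/z$. The mean of this bound is $\pi_i$.

Optimality of $f$ therefore gives

$$0\le L(f^{(i)})-L(f)\le\pi_i\log(z+p'e^{1/\tau})-\mathbb E\big[\mathbf 1\{C\in P_i\}\log Z(X)\big]+\pi_i .$$

By Jensen's inequality, $\mathbb E\log Z(X)\ge\|\mathbb Ef\|^2/\tau\ge0$. Summing over $i$ yields $\log(z+p'e^{1/\tau})\ge-1$. Let $p'\downarrow p$. ∎

Under the hypothesis of part (b), Lemma 5 gives $Z\ge e^{-1}-1/6>1/5$ at any minimizer $f$. By Lemmas 3 and 4,

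$$0\ge\tau\big(L(f)-L_c\big)\ge\tfrac16(1-\rho)V(f).$$

Hence $V(f)=0$. ∎

### 3.3 Proof of Retention

We prove part (c). Put $K=1/p$ and $\eta=e^{1/\tau}/K$. Suppose that a content-only encoder $g$ is a global minimizer, and let $\Gamma$ be its $K\times K$ Gram matrix. Define

$$Z_c=\frac1K\sum_{c'}e^{\Gamma_{cc'}/\tau},\qquad q_{cc'}=\frac{e^{\Gamma_{cc'}/\tau}}{KZ_c},\qquad m=\frac1K\sum_{c,c'}q_{cc'}\Gamma_{cc'}.$$

*Step 1: a lower bound on $m$.* Let $y_c=\log Z_c$, and let $\bar y$ be its average over $c$. As in Lemma 5, $\bar y\ge0$.

For an upper bound, compare $g$ with the encoder whose $K$ values are independent and uniform on the sphere. The even moments of a coordinate of a uniform unit vector are at most those of $N(0,1/D)$. Optimality and Jensen's inequality thus give

$$e^{\bar y}\le\eta+e^{1/(2\tau^2D)}\le\eta+2.\tag{3.1}$$

Next, we have the identity

$$\frac1\tau\sum_{c'}q_{cc'}\Gamma_{cc'}-y_c=\sum_{c'}\Big(q_{cc'}\log(Kq_{cc'})-q_{cc'}+\frac1K\Big).$$

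Every term on the right is nonnegative. Keep only $c'=c$, for which $q_{cc}=\eta e^{-y_c}$. This gives

$$\sum_{c'}q_{cc'}\Gamma_{cc'}\ge F(y_c),\qquad F(y)=\tau y\,(1-\eta e^{-y})+(1-\tau)\eta e^{-y}.$$

Since $F''(y)=\eta e^{-y}(1+\tau-\tau y)$, the function $F$ is convex for $y\le1/\tau$, a range that contains every $y_c$. Also $\eta e^{-\bar y}\le1$, because every $Z_c\ge\eta$. With (3.1) and $\bar y\ge0$, we obtain

$$m\ge F(\bar y)\ge(1-\tau)\frac{\eta}{\eta+2}\ge\frac{\eta}{2(\eta+2)}.\tag{3.2}$$

*Step 2: a perturbation of the same width.* Fix $\rho'<\rho$. Because the style is independent of the content, there is a bounded $u(S)$ with mean zero, variance one and $\mathbb E[u(S)u(S^+)]\ge\rho'$. Independently for each $c$, draw $e_c$ uniformly from the unit sphere of $g(c)^\perp$. For small $s>0$, put

$$f_s(C,S)=\sqrt{1-su(S)^2}\;g(C)+\sqrt s\,u(S)\,e_C .$$

For this encoder, $\mathbb Et_0\ge1-s(1-\rho')+O(s^2)$.

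Let $t$ be the similarity of two independent views with contents $c\ne c'$. Averaging over their styles and over $e_c,e_{c'}$ gives

$$\mathbb Et=(1-s)\Gamma_{cc'}+O(s^2),\qquad \mathbb E(t-\Gamma_{cc'})^2=\frac{2s(1-\Gamma_{cc'}^2)}{D-1}+O(s^{3/2}).$$

The same formulas hold for $c=c'$, with $\Gamma_{cc}=1$. Consequently,

$$\mathbb Ee^{t/\tau}\le e^{\Gamma_{cc'}/\tau}\Big(1-\frac{s\,\Gamma_{cc'}}\tau+\frac{s}{\tau^2(D-1)}+O(s^{3/2})\Big).$$

By Jensen's inequality, we may move the average over the anchor's style and the vectors $e_c$ inside the logarithm in (1.2). This yields

$$\mathbb EL(f_s)-L(g)\le\frac s\tau\Big(1-\rho'+\frac1{\tau(D-1)}-m\Big)+O(s^{3/2}).\tag{3.3}$$

*Step 3: conclusion.* Put $\delta=1-\rho\le1/8$. The width condition gives $1/(\tau(D-1))\le\delta$. Since $\eta>16\delta$, inequality (3.2) gives

$$m>\frac{4\delta}{8\delta+1}\ge2\delta .$$

The bracket in (3.3) is therefore negative for $\rho'$ close to $\rho$. Some realization of $f_s$ has smaller loss than $g$, a contradiction. ∎

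## 4 Sharpness Property

We now allow the content to change between views, provided that the style does not help to predict the change.

**Assumption 1′.** The content takes $K<\infty$ values, each with positive probability, and $X$ is independent of $C^+$ given $C$.

This holds under Assumption 1 when the content is finite. It also holds when $X=(C,S)$ with $C$ finite and $(C,C^+)$ independent of $(S,S^+)$.

### 4.1 Factorization of the First Variation

**Lemma 6.** *Under Assumption 1′, some encoder $g$ minimizes $L$ among content-only encoders of all widths. Its Gram matrix is unique, and $\Lambda_g(h)\ge0$ for every function $h$ of the content.*

*Proof.* The Gram matrices of content-only encoders form the compact convex set of $K\times K$ correlation matrices. A minimizer therefore exists, and Lemma 2(b) gives $\Lambda_g(h)\ge0$.

Let $W$ be the difference of two minimizing Gram matrices, so that $W_{cc}=0$. The objective is constant on the segment between them. Log-sum-exp is strictly convex except along constant vectors.

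For finite $M$, it follows that $W_{CC^+}=W_{CC_1}$ almost surely. Given $(C,C^+)$, the variable $C_1$ takes every value with positive probability, including $C$. Hence $W=0$. For $M=\infty$, each row of $W$ must be constant, and again $W=0$. ∎

Let $g$ be any content-only encoder. By Assumption 1′ and exchangeability, its weights $a$ and $b$ depend only on contents. Moreover, the terms of $\Lambda_g(h)$ that involve $h^2$ combine into $\mathbb E[\nu(C)h(X)^2]$ for a function $\nu$ of the content. Thus

$$\Lambda_g(h)=\mathbb E[\nu(C)h(X)^2]-\mathbb E[a(C,C^+)h(X)h(X^+)]+\mathbb E[b(C,C')h(X)h(X')].\tag{4.1}$$

**Lemma 7.** *Write $h=\bar h+u$, with $\bar h=\mathbb E[h\mid C]$ and $u\in\mathcal U$. Then*

$$\Lambda_g(h)=\Lambda_g(\bar h)+Q(u),\qquad Q(u)=\mathbb E[\nu(C)u(X)^2]-\mathbb E[a(C,C^+)u(X)u(X^+)].$$

*Proof.* Assumption 1′ and exchangeability give $\mathbb E[u(X)\mid C,C^+]=\mathbb E[u(X^+)\mid C,C^+]=0$. This removes the cross terms from the first two expectations in (4.1). In the third, $X$ and $X'$ are independent, so every term that contains $u$ vanishes. ∎

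When content and style are independent, a product function $u=h(C)v(S)$ with $\mathbb Ev=0$ gives

$$Q(u)=\mathbb E[\nu h^2]\;\mathbb E[v^2]-\mathbb E[a\,h(C)h(C^+)]\;\mathbb E[v(S)v(S^+)].$$

If the style is resampled independently, the second term disappears. What remains is a coefficient times a noise variance, as in [8].

**Theorem 4.** *Let Assumption 1′ hold. Let $g$ be the encoder of Lemma 6 and let $r$ be its rank. Put*

$$\Delta=\inf\{Q(u):u\in\mathcal U,\ \mathbb Eu^2=1\}.$$

*(a) Every encoder satisfies $\tau(L(f)-L(g))\ge\Delta\,V(f)$. If $\Delta>0$ and $D\ge r$, the global minimizers are exactly the content-only encoders with Gram kernel $G_g$.*

*(b) If $\Delta<0$ and $D\ge r+1$, no global minimizer is content-only.*

*Proof.* Apply Lemma 2(a), split each coordinate of $f$ by Lemma 7, and discard the content terms, which are nonnegative by Lemma 6. This proves the inequality in (a). If $D\ge r$, then $g$ is feasible, so when $\Delta>0$ every minimizer has $V(f)=0$. Lemma 6 identifies its Gram kernel.

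For (b), bounded functions are dense in $\mathcal U$, so $Q(u)<0$ for some bounded $u\in\mathcal U$. Lemma 2(b) gives an encoder of width $r+1$ whose loss is below $L(g)$. Every content-only encoder has loss at least $L(g)$. ∎

### 4.2 Proof of Theorem 2

Let $g$ be the simplex encoder. Distinct contents have similarity $-1/(K-1)$. Relative to the positive, a negative has softmax weight $1$ if it has the anchor's content, and $\gamma$ otherwise.

Define the total weights of these two kinds of negatives:

$$b_0=\mathbb E[b\,\mathbf 1\{C'=C\}],\qquad b_1=\mathbb E[b\,\mathbf 1\{C'\ne C\}].$$

By symmetry, $a$ and $\nu$ are constants, with

$$a=b_0+b_1,\qquad \nu=a-b_0+\frac{b_1}{K-1}=\frac{Kb_1}{K-1}>0.$$

For a function $\bar h$ of the content,

$$\mathbb E[b\,\bar h(C)\bar h(C')]=b_0\,\mathbb E\bar h^2+\frac{b_1}{K-1}\big(K(\mathbb E\bar h)^2-\mathbb E\bar h^2\big).$$

Substituting into (4.1) and applying Lemma 7 gives

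$$\Lambda_g(\bar h+u)=\nu\,(\mathbb E\bar h)^2+\nu\,\mathbb Eu^2-a\,\mathbb E[u(X)u(X^+)].\tag{4.2}$$

In particular, $\Lambda_g$ is nonnegative on functions of the content. By Lemma 2(a), $g$ is the optimal content-only encoder. Its rank is $K-1$, and (4.2) shows that $\Delta=\nu-a\rho$.

It remains to compute $\nu/a$. For finite $M$, let $B$ be a sum of $M-1$ independent variables, each equal to $1$ with probability $1/K$ and to $\gamma$ otherwise. Then

$$b_0=\frac MK\,\mathbb E\frac1{2+B},\qquad b_1=\frac{M(K-1)\gamma}K\,\mathbb E\frac1{1+\gamma+B}.$$

Define

$$\kappa=\frac{\mathbb E(2+B)^{-1}}{\mathbb E(1+\gamma+B)^{-1}},\qquad \theta=\frac{\kappa-\gamma}{1-\gamma},\tag{4.3}$$

with $\kappa=1$ when $M=\infty$. In all cases $b_0/b_1=\kappa/((K-1)\gamma)$, and so

$$\frac\nu a=\frac{K\gamma}{\kappa+(K-1)\gamma}=\frac{K\gamma}{K\gamma+\theta(1-\gamma)}=\rho_* .$$

The ratio $(1+\gamma+B)/(2+B)$ lies in $[(1+\gamma)/2,\,1]$. Hence so does $\kappa$, which gives $\theta\in[1/2,1]$. For $M=1$ we have $B=0$ and $\theta=1/2$.

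Thus $\Delta=a(\rho_*-\rho)$. Theorem 4 gives both parts of Theorem 2, with $c_0=a/\tau$. ∎

## 5 Empirical Minimizers

Let $\mathcal X$ be finite, with every view having positive probability, and let $M<\infty$. Let $\mathcal E$ be the set of correlation matrices indexed by $\mathcal X$.

For any law $\pi$ on $\mathcal X^{M+2}$, let $\mathcal L_\pi(G)$ be the mean of $\ell$ under $\pi$. Define $\Lambda_{\pi,G}(h)=\tau\,\mathrm D\mathcal L_\pi(G)[W_h]$. This quadratic form is jointly continuous in $(\pi,G)$. We denote the population law by $\pi_0$.

**Lemma 8.** *Let $G$ minimize $\mathcal L_\pi$ over $\mathcal E$. If $\Lambda_{\pi,G}$ is positive definite on a subspace of codimension $k$, then $\operatorname{rank}G\le k$.*

*Proof.* Write $G=G_f$. The perturbation in Lemma 2(b) stays in $\mathcal E$, so $\Lambda_{\pi,G}$ is positive semidefinite. Since $\sum_iW_{f_i}=0$, we have $\sum_i\Lambda_{\pi,G}(f_i)=0$. The form therefore vanishes on the span of the coordinates $f_i$.

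This span has dimension $\operatorname{rank}G$, and it meets the given subspace only at zero. ∎

**Theorem 5.** *In the setting of Theorem 4, suppose that $\Delta>0$. There is $\varepsilon>0$ such that, whenever $\|\pi-\pi_0\|_\infty\le\varepsilon$, every minimizer $G$ of $\mathcal L_\pi$ over $\mathcal E$ satisfies*

$$r\le\operatorname{rank}G\le K.$$

*In the setting of Theorem 2(a), the rank is exactly $K-1$. In both cases, the minimizers converge uniformly to $G_g$ as $\pi\to\pi_0$.*

*Proof.* By Theorem 4, $G_g$ is the unique minimizer of $\mathcal L_{\pi_0}$ over $\mathcal E$. Compactness and joint continuity give the asserted convergence. Lower semicontinuity of rank then gives $\operatorname{rank}G\ge r$ for $\pi$ near $\pi_0$.

The form $\Lambda_{\pi_0,G_g}$ is positive definite on $\mathcal U$, which has codimension $K$. By continuity, $\Lambda_{\pi,G}$ is also positive definite there for $\pi$ near $\pi_0$. Lemma 8 gives $\operatorname{rank}G\le K$.

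In the setting of Theorem 2(a), equation (4.2) shows positive definiteness on the sum of $\mathcal U$ and the constants. This subspace has codimension $K-1=r$. ∎

*Proof of Theorem 3.* Let $\pi_n$ be the empirical law. By Hoeffding's inequality,

$$\mathbb P\big(\|\pi_n-\pi_0\|_\infty>\varepsilon\big)\le2|\mathcal X|^{M+2}e^{-2n\varepsilon^2}.$$

Outside this event, every minimizer over $\mathcal E$ has rank $K-1\le D$. The minimum over $\mathcal E$ is then attained at width $D$. Hence every width-$D$ minimizer of $L_n$ also minimizes over $\mathcal E$, and Theorem 5 applies. ∎

Theorem 5 places no structural condition on $\pi$. The exact rank therefore also survives small violations of Assumption 1′.

## 6 Relaxation to Other Losses

The experiments in [3] found that changing the loss did not remove suppression. The averaging argument extends to every smooth loss on normalized similarities that strictly rewards alignment.

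**Theorem 6.** *Let Assumptions 1 and 2 hold and let $M<\infty$. Replace $\ell$ in (1.1) by any $C^2$ function on $[-1,1]^{M+1}$ that satisfies*

$$\partial_0\ell\le-\beta_0<0,\qquad|\partial_j\ell|\le\beta_1,\qquad|\partial_j\partial_k\ell|\le\beta_2\qquad(j,k\ge1).$$

*Then, at every width,*

$$L(f)-L_c\ge\big[\beta_0(1-\rho)-p\,(M\beta_1+2M^2\beta_2)\big]\,V(f).$$

*Proof.* The mean value theorem and Lemma 1 give

$$L(f)-\tilde L(f)\ge\big[\beta_0(1-\rho)-pM\beta_1\big]V(f).$$

As in Lemma 3, $L_c$ is at most the loss in the frozen model. We compare that loss with $\tilde L(f)$, one group at a time.

Consider $r_c\ge2$ negatives with a common content $c\ne C$. Given the anchor, their similarities have a common mean and variance at most $V_c$. This holds whether the views are identical or independent.

Expand $\ell$ in these $r_c$ arguments around the common mean. The linear term has expectation zero, and the expected remainder is at most $\beta_2r_c^2V_c/2$ in absolute value. The two versions therefore differ by at most

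$$\beta_2r_c^2V_c\le2\beta_2r_c(r_c-1)V_c .$$

Finally, $\mathbb E[r_c(r_c-1)]\le M^2p_c^2$. Summing over $c$ gives $L_c\le\tilde L(f)+2M^2\beta_2\,p\,V(f)$. ∎

For any fixed loss of this kind, a shared feature with sufficiently high min-entropy thus suppresses all the others.

## 7 Open Questions

Our results show that suppression is intrinsic to the objective, and they locate the transition. They leave the following points open.

- *(Narrow embeddings.)* For finite $M$ and $D<K-1$, our sufficient condition has $e^{2/\tau}$ in place of $e^{1/\tau}$. For $M=\infty$, the constants in Theorem 1(b) and (c) do not match.
- *(Noisy content.)* Theorem 4 allows the content to vary between views, but it requires sufficient width. We have no analogue at every width.
- *(Large view spaces.)* The constants in Theorem 3 depend on $\mathcal X$. On general spaces, Theorem 1(a) still bounds $V(f)$ by the excess population loss, but it does not give an exact empirical rank.
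- *(Training dynamics.)* We study global minimizers. We do not know whether gradient methods exhibit the same threshold.

## References

[1] A. van den Oord, Y. Li and O. Vinyals. Representation learning with contrastive predictive coding. arXiv:1807.03748, 2018.

[2] T. Chen, S. Kornblith, M. Norouzi and G. Hinton. A simple framework for contrastive learning of visual representations. *ICML*, 2020.

[3] T. Chen, C. Luo and L. Li. Intriguing properties of contrastive losses. *NeurIPS*, 2021.

[4] J. Robinson, L. Sun, K. Yu, K. Batmanghelich, S. Jegelka and S. Sra. Can contrastive learning avoid shortcut solutions? *NeurIPS*, 2021.

[5] T. Wang and P. Isola. Understanding contrastive representation learning through alignment and uniformity on the hypersphere. *ICML*, 2020.

[6] T. Li, L. Fan, Y. Yuan, H. He, Y. Tian, R. Feris, P. Indyk and D. Katabi. Addressing feature suppression in unsupervised visual representations. *WACV*, 2023.

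[7] Y. Xue, S. Joshi, E. Gan, P.-Y. Chen and B. Mirzasoleiman. Which features are learnt by contrastive learning? On the role of simplicity bias in class collapse and feature suppression. *ICML*, 2023.

[8] Y. Chen, Y. Li, K. Liu and F. Ruan. A theory of feature learning in kernel models. arXiv:2310.11736.

[9] J. von Kügelgen, Y. Sharma, L. Gresele, W. Brendel, B. Schölkopf, M. Besserve and F. Locatello. Self-supervised learning with data augmentations provably isolates content from style. *NeurIPS*, 2021.

[10] F. Graf, C. Hofer, M. Niethammer and R. Kwitt. Dissecting supervised contrastive learning. *ICML*, 2021.

[11] P. Awasthi, N. Dikkala and P. Kamath. Do more negative samples necessarily hurt in contrastive learning? *ICML*, 2022.

[12] C. Lee, J. Oh, K. Lee and J. Sohn. A theoretical framework for preventing class collapse in supervised contrastive learning. *AISTATS*, 2025.

[13] F. Alizadeh, J.-P. Haeberly and M. Overton. Complementarity and nondegeneracy in semidefinite programming. *Mathematical Programming* 77, 1997.

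[14] D. Drusvyatskiy and A. S. Lewis. Optimality, identifiability, and sensitivity. *Mathematical Programming* 147, 2014.
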